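\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\Bad}{\mathbf{Bad}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Jarn\'{\i}k-type inequalities by counting dyadic cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weil gave upper and lower bounds for the Hausdorff dimension of the set of vectors in $\R^n$ that are badly approximable with a prescribed constant, and of two sets of bounded geodesic rays in hyperbolic manifolds. We give a short proof of these inequalities. Each bound comes from one linear recursion for the volume of a family of dyadic cubes. The only arithmetic input is Dirichlet's theorem and a count of lattice points in a box. In all three cases the argument gives the exact order of the codimension.
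\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
Write $|\cdot|$ for the supremum norm and $\dim$ for Hausdorff dimension. For $n\ge1$ and $c>0$ put
\[
\Bad^n(c)=\{x\in\R^n:\ |x-p/q|\ge c\,q^{-1-1/n}\text{ for all }p\in\Z^n,\ q\in\N\}.
\]
These sets are Lebesgue null, but their dimension tends to $n$ as $c\to0$. For $n=1$, Jarn\'{\i}k \cite{Jarnik} estimated the rate from both sides, and Kurzweil \cite{Kurzweil} and Hensley \cite{Hensley} refined his result. Weil \cite[Theorem 1.2]{Weil} proved for every $n$ that
\begin{equation}\label{eq:weil}
n-\frac{k_l}{t\,e^{t/(2n)}}\le\dim\Bad^n(e^{-t/n})\le n-\frac{k_u}{t\,e^{(n+1)t}}\qquad(t>t_0),
\end{equation}
with positive constants depending only on $n$. He deduced this from an axiomatic theorem, which he also applied to geodesics avoiding a cusp or a closed geodesic.

Several other proofs are known. Broderick and Kleinbock \cite{BK} obtained the lower bound from a Schmidt game and a better upper bound from exponential mixing. Broderick, Fishman and Simmons \cite{BFS} bounded the codimension by $O(c)$ with a potential game. The lower bounds in \cite{Weil,BK,BFS} confine nearby rational points to a hyperplane by the Simplex Lemma and then estimate the dimension of a Cantor set. By a much longer argument, Simmons \cite{Simmons} showed that the codimension is asymptotic to a constant times $c^n$. Recently Koivusalo and Ward \cite{KW} derived an upper bound of this order from the theorem of Koskela and Rohde \cite{KR} on mean porous sets.

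Our aim is a proof that needs none of this machinery: no Simplex Lemma, game, mass distribution, mixing or porosity theorem. The proof of \eqref{eq:weil} is contained in Sections \ref{sec:axioms} and \ref{sec:vectors}, and Dirichlet's theorem is the only result it quotes.

\subsection{The main results}

\begin{theorem}\label{thm:A}
There are $k_l,k_u,c_0>0$, depending only on $n$, such that
\[
n-k_l\,c^n\le\dim\Bad^n(c)\le n-k_u\,c^n\qquad(0<c<c_0).
\]
\end{theorem}

This contains \eqref{eq:weil}, because $t^{-1}e^{-(n+1)t}\le e^{-t}\le t^{-1}e^{-t/(2n)}$ for $t\ge1$.

Next let $M$ be a complete hyperbolic $(n+1)$-manifold of finite volume, and let $o\in M$. We identify rays starting at $o$ with points of the unit tangent sphere at $o$. For $t>0$ we define a set $E_t$ of rays in two situations.
\begin{itemize}
\item[1.] $M$ has one cusp, with a small standard neighborhood $H_0\not\ni o$, and $H_t\subset H_0$ is the standard neighborhood at height $t$. Then $E_t$ consists of the rays that avoid $H_t$.
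\item[2.] $M$ is compact, $\alpha$ is a closed geodesic, and $\e_0>0$ is sufficiently small in terms of $\alpha$. Then $E_t$ consists of the rays that spend no time interval of length greater than $t$ in the closed $\e_0$-neighborhood of $\alpha$.
\end{itemize}

\begin{theorem}\label{thm:B}
In both cases there are $k_l,k_u,t_0>0$ such that
\[
n-k_l\,e^{-nt}\le\dim E_t\le n-k_u\,e^{-nt}\qquad(t>t_0).
\]
\end{theorem}

This contains \cite[Theorems 1.4 and 1.5]{Weil}. There the codimension is bounded above by a multiple of $t^{-1}e^{-nt/2}$, and below by multiples of $t^{-1}e^{-2nt}$ and $t^{-1}e^{-nt}$ respectively. For cusped surfaces, first order asymptotics in a closely related setting are due to Marchese \cite{Marchese}.

\subsection{Further remarks}
As a statement, Theorem \ref{thm:A} follows from \cite{Simmons}; our contribution is the proof. It borrows the following ideas. Deleting dyadic cubes and comparing with the survivors several steps earlier is the method of Peres and Schlag \cite{PS}. We use it in the form of the counting argument for forbidden words, see Rosenfeld \cite{Rosenfeld}, and compare \cite{Miller,RS}. To reach Hausdorff dimension we add a hypothetical cover to the forbidden set. This is a form of the old device of exhibiting a point missed by any cheap cover, used for instance in \cite{PP}. Lemma \ref{lem:cover} is a classical transference estimate \cite[Chapter V]{Cassels}, and much finer lattice point counts appear in \cite{Simmons}. Our upper bound has the same input as those of \cite{Weil,KW}, and counting Whitney cubes is standard in the theory of porous sets \cite{KR}.

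\medskip
\emph{Outline of the paper.} Section \ref{sec:axioms} proves both dimension bounds, each under one condition. Sections \ref{sec:vectors} and \ref{sec:geodesics} verify the conditions for Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:trees} shows that the same method also proves Weil's axiomatic theorem \cite[Theorem 2.1]{Weil}. We do not revisit his further applications (weights, fractal measures, infinite volume, shifts and toral endomorphisms).

\section{The Axiomatic Approach}\label{sec:axioms}

Here is the idea for $\Bad^1(c)$. Delete the intervals around the rationals one dyadic size at a time, and let $a_k$ be the length left after $k$ steps. Step $k$ removes at most about $c\,a_{k-m}$, where $m$ is of order $\log(1/c)$. Since $cm$ is small, $a_{k-m}$ is comparable to $a_k$, so each step costs a proportion $O(c)$. By itself this bounds only the box dimension. However, a cheap cover of $\Bad^1(c)$ is just another sparse family of intervals, and we can afford to delete it as well. In the other direction, Dirichlet's theorem places every surviving interval near one deleted earlier, so the losses cannot be much smaller.

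\subsection{The framework and the dimension estimates}
Let $X$ be either $[0,1]^n$ or the boundary of $[0,1]^{n+1}$, with the supremum metric and $n$-dimensional volume. A \emph{cube of generation} $k\ge0$ is a closed $n$-dimensional dyadic cube of side $2^{-k}$ in $X$. It has $2^n$ children. Balls are open, and a ball of radius $R\ge2^{-k}$ meets cubes of generation $k$ of total volume $O(R^n)$. We write $A\ll B$ for $A=O(B)$. Implied constants never depend on $c$ or on the generation.

Let $\cF$ be a family of pairs $(z,r)\in X\times(0,1]$. For $0<c<1$ we call the balls $B(z,cr)$ \emph{holes}, and we let $\Bad(\cF,c)$ be the set of points of $X$ in no hole. Consider the following conditions, with constants independent of $c$.

\begin{itemize}
\item[{[C]}] (Counting.) For every $\rho>0$, at most $C\rho^{-n}$ pairs have $r\ge\rho$. Moreover, there is $b\ge0$ with the following property. If $\ell\le1$, $\rho\le c^b\ell$, and $x\in X$ lies in no hole of radius at least $\ell$, then at most $C(\ell/\rho)^n$ pairs have $r\ge\rho$ and $|z-x|\le2\ell$.
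\item[{[D]}] (Dirichlet.) There are $\theta\in(0,1)$ and $\e_1>0$ such that, for all $x\in X$ and $0<\e<\e_1$, some pair has $r\ge\e$ and $|x-z|\le C\e^\theta r^{1-\theta}$.
\end{itemize}

\begin{theorem}\label{thm:bounds}
There are $k_l,k_u>0$ such that the following holds for all sufficiently small $c$.
\begin{itemize}
\item[{[LB]}] If $\cF$ satisfies {\rm[C]}, then $\dim\Bad(\cF,c)\ge n-k_l\,c^n$.
\item[{[UB]}] If $\cF$ satisfies {\rm[D]}, then $\dim\Bad(\cF,c)\le n-k_u\,c^n$.
\end{itemize}
\end{theorem}

In both proofs $E=\Bad(\cF,c)$, the family $\cS_0$ consists of all cubes of generation $0$, and $a_k$ is the total volume of a family $\cS_k$ of cubes of generation $k$.

\subsection{Proof of the lower bound [LB]}\label{sec:LB}
Say that a ball has generation $k\ge1$ if its radius lies in $[2^{-k},2^{1-k})$. Let $\cU$ be a family of balls of radius less than $1$, to be chosen below. Let $\cS_k$ consist of those children of cubes in $\cS_{k-1}$ that meet no hole of generation $k$ and no ball of $\cU$ of generation $k$.

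\emph{The cost of the holes.} Let $m$ be the least integer with $2^{-m}\le c^{b+1}$, and put $j=\max(k-m,0)$. A hole of generation $k$ has $r\ge\rho:=2^{-k}/c$. If $j=0$, there are at most $C(c2^k)^n$ such holes. If $j>0$, take $x\in A\in\cS_j$ and $\ell=2^{-j}$. Then $x$ lies in no hole of radius at least $\ell$, we have $\rho\le c^b\ell$, and a hole of generation $k$ that meets $A$ has $|z-x|\le2\ell$. By [C], at most $C(c2^k)^n\vol A$ of them meet $A$. Each removes volume $O(2^{-kn})$. In either case, then, the holes remove volume at most $\delta a_j$ at step $k$, where $\delta=C_1c^n$ and $C_1$ does not depend on $c$ or $\cU$.

\emph{The cost of a cover.} Put $\lambda=1-3\delta$ and $s=n+\log_2\lambda$. Since $m\delta\to0$ as $c\to0$, we may assume $\lambda^m\ge1/2$ and $s>0$. Suppose that $\cH^s(E)=0$. Then for any $\eta>0$ we can take $\cU$ to be a cover of $E$ by balls whose radii have $s$-th powers summing to at most $\eta$. At most $\eta2^{ks}$ of these balls have generation $k$, so at step $k$ they remove volume $O(\eta2^{k(s-n)})=O(\eta\lambda^k)$. For small $\eta$ we obtain
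\begin{equation}\label{eq:lower}
a_k\ge a_{k-1}-\delta a_j-\delta\lambda^k\qquad(k\ge1).
\end{equation}

\emph{The recursion.} We claim that $a_k\ge\lambda a_{k-1}$ for all $k\ge1$. If this holds for all smaller indices, then $a_{k-1}\ge\lambda^ma_j\ge a_j/2$ and $a_{k-1}\ge\lambda^{k-1}a_0\ge\lambda^k$. So \eqref{eq:lower} gives $a_k\ge(1-3\delta)a_{k-1}$, as claimed.

Thus no $\cS_k$ is empty, and by compactness some point lies in a cube of every $\cS_k$. This point lies in no hole, so it belongs to $E$. It also lies in no ball of $\cU$, which is a contradiction. Hence $\dim E\ge s\ge n-k_l\,c^n$. \qed

\subsection{Proof of the upper bound [UB]}
We may assume $E\ne\emptyset$. For $k\ge1$ let $\cS_k$ now consist of the cubes of generation $k$ at distance at most $2^{-k}$ from $E$. Their parents lie in $\cS_{k-1}$. Call a cube of generation $j$ \emph{lost} if its parent is in $\cS_{j-1}$ but it is not in $\cS_j$. The lost cubes of generation $j$ have total volume $a_{j-1}-a_j$.

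\emph{Every surviving cube is near a lost one.} Let $k$ be large, let $A\in\cS_k$, and take $x\in E$ within $2^{-k}$ of $A$. Apply [D] to $x$ with $\e=4\cdot2^{-k}/c$. The resulting pair has $\dist(z,E)\ge cr\ge4\cdot2^{-k}$, so $z$ lies in no cube of $\cS_k$. Therefore $z$ lies in a lost cube $W$ of some generation $1\le j\le k$.

We have $cr\le4\cdot2^{-j}$. This is trivial for $j=1$, and for $j\ge2$ it holds because the parent of $W$ is within $2^{1-j}$ of $E$. Since $W\notin\cS_j$, it follows that
\[
2^{-j}<|x-z|\le C\e^\theta r^{1-\theta}\le4Cc^{-1}\,2^{-\theta(k-j)}\,2^{-j}=:R_j .
\]
So $A$ lies in the ball of radius $4R_j$ about the center of $W$. This ball has volume $O(c^{-n}u^{k-j}\vol W)$, where $u=2^{-n\theta}<1$. Summing over $W$ gives
\begin{equation}\label{eq:upper}
a_k\le C_2c^{-n}J_k,\qquad\text{where}\quad J_k=\sum_{j=1}^ku^{k-j}(a_{j-1}-a_j).
\end{equation}

\emph{The recursion.} Put $F_k=a_k+J_k$. We have $J_{k+1}=uJ_k+a_k-a_{k+1}$, and \eqref{eq:upper} gives $F_k\le(C_2+1)c^{-n}J_k$. Hence, with $k_u=(1-u)/(C_2+1)$,
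\[
F_{k+1}=F_k-(1-u)J_k\le(1-k_u\,c^n)F_k
\]
for all large $k$. The set $E$ is covered by $2^{nk}a_k\le2^{nk}F_k$ cubes of side $2^{-k}$. Thus $\dim E\le n+\log_2(1-k_u\,c^n)\le n-k_u\,c^n$. \qed

\section{Applications}

\subsection{Badly approximable vectors}\label{sec:vectors}
We need one elementary lemma.

\begin{lemma}\label{lem:cover}
If a lattice $\Lambda\subset\R^{n+1}$ of covolume one has no nonzero vector of norm less than $c$, then every point of $\R^{n+1}$ lies within $c^{-n}$ of $\Lambda$.
\end{lemma}

\begin{proof}
After a translation, consider a point $y$ with $\dist(y,\Lambda)=|y|=D>0$. By the triangle inequality, $\dist(ty,\Lambda)=tD$ for $0\le t\le1$. So the points $(ic/D)y$, for integers $0\le i\le D/c$, are $c$-separated modulo $\Lambda$. The open cubes of side $c$ centered at these points embed disjointly in $\R^{n+1}/\Lambda$. Hence $(D/c)\,c^{n+1}\le1$.
\end{proof}

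\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $X=[0,1]^n$, and let $\cF$ consist of the pairs $(p/q,\,q^{-1-1/n})$ with $p/q\in X$. For $x\in X$ and any $q$, some closest point of $q^{-1}\Z^n$ to $x$ lies in $X$. Hence $\Bad(\cF,c)=\Bad^n(c)\cap X$. As $\Bad^n(c)$ is $\Z^n$-periodic, it suffices to verify [D] and [C].

\emph{Condition {\rm[D]}.} Dirichlet's theorem gives, for every real $Q>1$, a solution of $|qx-p|\le Q^{-1/n}$ with $1\le q\le Q$. For $Q=\e^{-n/(n+1)}$ this is [D] with $\theta=1/(n+1)$ and $C=1$.

\emph{Condition {\rm[C]}.} The inequality $r\ge\rho$ means $q\le Q:=\rho^{-n/(n+1)}$. There are at most $Q(2Q)^n=2^n\rho^{-n}$ such pairs.

Now let $x,\ell,\rho$ be as in [C], with $b=n+2$. Put $N=(c/\ell)^{n/(n+1)}$. The assumption on $x$ gives $|qx-p|\ge cN^{-1/n}$ whenever $1\le q\le N$, and we also have $N^{1/n}\ge c$. So the lattice
\[
\Lambda=\{(N^{1/n}(qx-p),\ q/N):\ p\in\Z^n,\ q\in\Z\}
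\]
has covolume one and no nonzero vector of norm less than $c$. By Lemma \ref{lem:cover} it has a fundamental domain inside $[-c^{-n},c^{-n}]^{n+1}$.

The pairs to be counted give distinct points of $\Lambda$ in the box $[-2cR,2cR]^n\times[0,R]$, where
\[
R=Q/N=\Big(\frac{\ell}{c\rho}\Big)^{n/(n+1)}\ge c^{-n(n+3)/(n+1)}\ge c^{-n-1}.
\]
Since $c^{-n}\le cR\le R$, the translates of the fundamental domain by these points lie in a box of volume $(6cR)^n\cdot3R=3\cdot6^n(\ell/\rho)^n$. This volume bounds their number.
\end{proof}

\subsection{The geodesic flow}\label{sec:geodesics}
We prove Theorem \ref{thm:B}. Use the ball model with the origin lying over $o$, and in this subsection let $|\cdot|$ be the Euclidean norm. The rays are $\gamma_x(s)=\tanh(s/2)\,x$ with $x\in S^n$. It suffices to find a family $\cF\subset S^n\times(0,1]$ that satisfies [D] together with
\begin{gather}
|z-z'|\gg\min(r,r')\quad\text{for distinct pairs }(z,r),(z',r'),\label{eq:sep}\\
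\Bad(\cF,C_3e^{-t})\subset E_t\subset\Bad(\cF,e^{-t}/C_3)\quad\text{for large }t.\label{eq:sandwich}
\end{gather}
Indeed, up to constants these properties are preserved by the bi-Lipschitz radial projection of $S^n$ onto the boundary of a cube. Also, \eqref{eq:sep} implies [C] with $b=0$ by comparing volumes. So Theorem \ref{thm:bounds} applies.

For $z\in S^n$ let $f_z(w)=|w-z|^2/(1-|w|^2)$. Then $\log f_z$ is the Busemann function at $z$, and for $s\ge0$
\begin{equation}\label{eq:busemann}
f_z(\gamma_x(s))=e^{-s}+\tfrac12|x-z|^2\sinh s\asymp e^{-s}+e^s|x-z|^2 .
\end{equation}

\emph{Case 1.} The lifts of $H_0$ are disjoint horoballs $\{f_z\le r\}$, and $r\le1$ because $o\notin H_0$. Let $\cF$ consist of these pairs $(z,r)$. The lifts of $H_t$ are the horoballs $\{f_z\le e^{-t}r\}$. The infimum of \eqref{eq:busemann} over $s\ge0$ is comparable to $|x-z|$, which gives \eqref{eq:sandwich}.

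If $r\le r'$ and $|z-z'|\le r/3$, then the point $\gamma_z(s)$ with $e^{-s}=r/3$ lies in both horoballs. This proves \eqref{eq:sep}.

Finally, all of $M$ lies within a bounded distance $D$ of $H_0$. So for any $x$ and $s$, some pair has $f_z(\gamma_x(s))\le e^Dr$. Taking $e^{-s}=e^D\e$ gives $r\ge\e$ and $|x-z|^2\ll\e r$. This is [D] with $\theta=1/2$.

\emph{Case 2.} Each lift $\beta$ of $\alpha$, with endpoints $z_1,z_2$, contributes to $\cF$ the two pairs $(z_i,r)$, where $r=|z_1-z_2|/2$. We have
\[
\cosh^2d(w,\beta)=f_{z_1}(w)f_{z_2}(w)/r^2,
\]
since this holds at $w=0$ and both sides are invariant under isometries. Put $u_i=|x-z_i|$, and order the endpoints so that $u_1\le u_2$. Then $r\le u_2\le u_1+2r$, and \eqref{eq:busemann} gives
\[
\cosh^2d(\gamma_x(s),\beta)\asymp r^{-2}\big(e^{-2s}+u_1^2+u_2^2+e^{2s}u_1^2u_2^2\big).
\]
Consequently
\begin{equation}\label{eq:near}
d(\gamma_x(s),\beta)\ll1\iff|x-z|\ll e^{-s}\ll r\ \text{ for an endpoint $z$ of $\beta$},
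\end{equation}
where the constants on each side depend only on those on the other. Every point lies within a bounded distance of some lift, so \eqref{eq:near} gives [D] with $\theta=1/2$.

We use two standard facts.
\begin{itemize}
\item[(i)] A geodesic that stays within a bounded distance of a line for time $L$ has its tangent vectors $\e$-close to those of the line for time $L-O_\e(1)$.
\item[(ii)] The sets of unit vectors tangent to distinct lifts of $\alpha$ are uniformly separated.
\end{itemize}
Suppose that pairs from distinct lifts satisfy $|z-z'|\le e^{-L}\min(r,r')$. By \eqref{eq:near}, $\gamma_z$ stays within a bounded distance of both lifts during a common time interval of length $L$. So $L\ll1$ by (i) and (ii). The two endpoints of a single lift are $2r$ apart, and \eqref{eq:sep} follows.

If $|x-z|\le e^{-t}r/C_3$, then $\gamma_x$ stays within a bounded distance of a lift for time $t+\log C_3$. For large $C_3$, (i) shows that $x\notin E_t$.

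Conversely, as $\e_0\to0$, geodesic segments of unit length in the $\e_0$-neighborhood of $\alpha$ can accumulate only on segments of $\alpha$. So for small $\e_0$ their tangent vectors are close to those of $\alpha$. If $x\notin E_t$ and $t\ge1$, then by (ii) and continuity $\gamma_x$ stays within distance $1$ of a single lift during some interval $[s,s+t]$. Applying \eqref{eq:near} at both ends gives $|x-z|\ll e^{-s-t}\ll e^{-t}r$. This proves \eqref{eq:sandwich}, and with it Theorem \ref{thm:B}. \qed

\subsection{Weil's axiomatic theorem}\label{sec:trees}
In \cite[Theorem 2.1]{Weil}, the cubes are replaced by compact sets in a metric space, and the hypotheses are rules for growing two trees of such sets. The lower bound is obtained there by quoting a mass distribution lemma of Kleinbock and Weiss \cite{KleinbockWeiss}, which goes back to McMullen and Urba\'nski. The argument of Section \ref{sec:LB} proves it directly. Write $d_\mu(T)=\inf_{x\in T}\liminf_{\rho\to0}\log\mu(B(x,\rho))/\log\rho$.

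\begin{proposition}\label{prop:tree}
Consider a rooted tree of compact subsets of a metric space, in which the nodes of generation $k$ have diameter at most $\Delta_k=\Delta_0e^{-\kappa k}$, where $\kappa>0$. Let $T$ be the set of points that lie in a node of every generation.
\begin{itemize}
\item[(a)] If each node has at most $N\ge1$ children, then $\dim T\le(\log N)/\kappa$.
\item[(b)] Let $\mu$ be a locally finite Borel measure that is positive on the root. Suppose that the children of each node $A$ lie in $A$, intersect pairwise in null sets, and have total measure at least $\tau\mu(A)$, where $\tau>0$. Then $\dim T\ge d_\mu(T)-|\log\tau|/\kappa$.
\end{itemize}
\end{proposition}

\begin{proof}
In (a), $T$ is covered by $N^k$ sets of diameter at most $\Delta_k$.

For (b), let $d<d_\mu(T)$ and $0<\lambda<\tau$. After lowering $\tau$ slightly, we may assume that each node has finitely many children. Put $s=d-|\log\lambda|/\kappa$, and suppose that $s>0$ and $\cH^s(T)=0$.

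The set $T$ is the union over $i\in\N$ of the subsets on which $\mu(B(x,\rho))\le\rho^d$ for all $\rho<1/i$. Covering these subsets separately, we find for any $\eta>0$ a cover of $T$ by balls $B(x_\nu,\Delta_{k_\nu})$, $k_\nu\ge1$, with
\[
\sum_\nu\Delta_{k_\nu}^s\le\eta\qquad\text{and}\qquad\mu(B(x_\nu,2\Delta_{k_\nu}))\le(2\Delta_{k_\nu})^d .
\]
At step $k$ delete, with their descendants, the nodes of generation $k$ that meet a ball with $k_\nu=k$. They lie in the doubled balls, so their measure is at most $2^d\eta\Delta_k^{d-s}=2^d\eta\Delta_0^{d-s}\lambda^k$. For small $\eta$, the measure $a_k$ of the remaining nodes of generation $k$ therefore satisfies
\[
a_k\ge\tau a_{k-1}-(\tau-\lambda)\lambda^{k-1}a_0 .
\]
By induction $a_k\ge\lambda^ka_0>0$. Compactness now gives a point of $T$ outside the cover, a contradiction. So $\dim T\ge s$, and we let $d\to d_\mu(T)$ and $\lambda\to\tau$.
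\end{proof}

To recover Weil's theorem, we pass to the notation of \cite[Section 2.2]{Weil}, where $c$ is a logarithmic parameter. There the set $\mathbf B(c)$ of badly approximable points is the complement of the sets $\cN(R_i,s_i+c)$. The sizes satisfy $s_1\le s_2\le\cdots$, and $\cN(R_i,t)$ decreases with $t$.

Iterating his hypothesis $[N(c)]$ from a root $\psi(\omega)$ gives a tree as in (a), with $\kappa=\sigma(c+u_c)$ and $T\supset\mathbf B(c)\cap\psi(\omega)$. Iterating $[\tau(c)]$ gives a tree as in (b), with $\kappa=\sigma c$. Its generation $k+1$ avoids $\cN(R_i,s_1+(k+1)c+l_c)$ whenever $s_i\le s_1+kc$. Taking the least such $k$ for each $i$ shows that $T\subset\mathbf B(2c+l_c)$. Hence
\[
\dim\big(\mathbf B(c)\cap\psi(\omega)\big)\le\frac{\log N(c)}{\sigma(c+u_c)},\qquad
\dim\mathbf B(2c+l_c)\ge d_\mu\big(\mathbf B(2c+l_c)\big)-\frac{|\log\tau(c)|}{\sigma c},
\]
which are the two assertions of that theorem.

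\begin{thebibliography}{99}

\bibitem{BFS} R. Broderick, L. Fishman and D. Simmons, \emph{Quantitative results using variants of Schmidt's game: dimension bounds, arithmetic progressions, and more}, Acta Arith. 188 (2019); arXiv:1703.09015.

\bibitem{BK} R. Broderick and D. Kleinbock, \emph{Dimension estimates for sets of uniformly badly approximable systems of linear forms}, Int. J. Number Theory 11 (2015); arXiv:1311.5474.

\bibitem{Cassels} J. W. S. Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.

\bibitem{Hensley} D. Hensley, \emph{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory 40 (1992), 336--358.

\bibitem{Jarnik} V. Jarn\'{\i}k, \emph{Zur metrischen Theorie der diophantischen Approximationen}, Prace Mat.-Fiz. 36 (1928), 91--106.

\bibitem{KleinbockWeiss} D. Kleinbock and B. Weiss, \emph{Modified Schmidt games and Diophantine approximation with weights}, Adv. Math. 223 (2010), 1276--1298.

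\bibitem{KW} H. Koivusalo and B. Ward, \emph{Porosity in Diophantine approximation}, arXiv:2611.00257.

\bibitem{KR} P. Koskela and S. Rohde, \emph{Hausdorff dimension and mean porosity}, Math. Ann. 309 (1997), 593--609.

\bibitem{Kurzweil} J. Kurzweil, \emph{A contribution to the metric theory of diophantine approximations}, Czechoslovak Math. J. 1 (1951), 149--178.

\bibitem{Marchese} L. Marchese, \emph{Transfer operators and dimension of bad sets for non-uniform Fuchsian lattices}, arXiv:1812.11921.

\bibitem{Miller} J. S. Miller, \emph{Two notes on subshifts}, Proc. Amer. Math. Soc. 140 (2012), 1617--1622.

\bibitem{PP} S. Pedersen and J. Phillips, \emph{Intersections of certain deleted digits sets}, arXiv:1105.3463.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010), 295--300.

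\bibitem{Rosenfeld} M. Rosenfeld, \emph{Finding lower bounds on the growth and entropy of subshifts over countable groups}, Groups Geom. Dyn. 19 (2025), 989--1011.

\bibitem{RS} M. Rosenfeld and A. Shen, \emph{Local obstructions in sequences revisited}, arXiv:2503.20529.

\bibitem{Simmons} D. Simmons, \emph{A Hausdorff measure version of the Jarn\'{\i}k--Schmidt theorem in Diophantine approximation}, Math. Proc. Cambridge Philos. Soc. 164 (2018); arXiv:1509.03885.

\bibitem{Weil} S. Weil, \emph{Jarn\'{\i}k-type inequalities}, Proc. Lond. Math. Soc. 110 (2015); arXiv:1306.1314.

\end{thebibliography}

\end{document}
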